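\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Oi}{\mathcal O}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Ki}{\mathcal K}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp forms of `noninvadability implies noncoexistence'\\ for one-dimensional cancellative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Swart proved that a one-dimensional, type-symmetric cancellative system clusters if it exhibits strong interface tightness and its dynamics contain nearest-neighbour voter moves. We determine what happens when either hypothesis is removed. Under strong interface tightness alone, two neighbours disagree at time $t$ with probability $O(t^{-1/2})$, unless every update merely permutes the interfaces. The exponent is optimal, and the exceptional systems exhibit coexistence. Under the voter hypothesis alone, coexistence is equivalent to linear growth of the number of interfaces, and also to survival. In particular, mere recurrence of the interface implies clustering. We also show that the phase transition is continuous. No monotonicity or reflection symmetry is assumed, and several sites may flip at once.
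\end{abstract}

\section{Introduction and main results}

A common way to predict whether two competing types can share a habitat is to ask whether each can invade territory held by the other. For spatial models, a positive answer has been shown to imply coexistence in several settings; see \cite{Dur02,NP99}. Swart \cite{Swa13} obtained a result in the opposite direction for one-dimensional models of balancing selection. It rests on two hypotheses: a strong form of noninvadability, and a structural condition on the dynamics. In this paper we prove a sharp statement under each of them separately.

We first describe the models. For $x\in\{0,1\}^\Z$, let $|x|$ be the number of ones. Let $\oplus$ denote addition modulo 2, $\un0,\un1$ the constant configurations, and $\de_i$ the configuration with a single one at $i$. A \emph{local operator} is a $\Z\times\Z$ matrix over the field $\{0,1\}$ with finitely many nonzero entries. A \emph{cancellative system} \cite{Gri79} is a Markov process $X$ that jumps as
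\begin{equation}
x\mapsto x\oplus Ax\qquad\text{with rate }r(A),
\end{equation}
where $A$ runs through the nonzero local operators. Throughout, the rates are translation invariant and of finite range, by which we mean that up to translations only finitely many $A$ have $r(A)>0$. The system is \emph{type-symmetric} if every row of every such $A$ has an even number of ones. It has a \emph{nearest-neighbour voter component} if the operator that makes a site copy its right neighbour, or the one that makes it copy its left neighbour, has positive rate.

For example, let $0<\alpha\le1$, and let $f$ be the fraction of the $2R$ sites nearest to $i$ whose type differs from $x(i)$. In the \emph{neutral Neuhauser-Pacala model} $x(i)$ flips with rate $f(1-f+\alpha f)$, and in the \emph{affine voter model} with rate $\alpha f+(1-\alpha)1_{\{f>0\}}$. In the \emph{one-sided rebellious voter model} it flips with rate
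\[
\alpha1_{\{x(i-1)\ne x(i)\}}+(1-\alpha)1_{\{x(i-2)\ne x(i-1)\}},
\]
and averaging this rate with its mirror image gives the \emph{rebellious voter model}. All of these are type-symmetric cancellative systems with a nearest-neighbour voter component, and their rates $r(A)$ are affine in $\alpha$ \cite{SS08,SV10}.

The \emph{interface model} of a type-symmetric system is $Y_t:=\nabla X_t$, where $\nabla x(i):=x(i)\oplus x(i+1)$. We call its ones \emph{particles}. Start $Y$ in $\de_0$, and let $\hat Y$ be this process seen from its left-most particle. Following \cite{CD95,Swa13}, $X$ exhibits \emph{interface tightness} if $\hat Y$ is positive recurrent, and \emph{strong interface tightness} if moreover $\E|\hat Y_\infty|<\infty$, where $\hat Y_\infty$ has the invariant law. We call $Y$ a \emph{stirring process} if each of its updates permutes the sites.

We say that $X$ \emph{survives} if $\P^{\de_0}[X_t\ne\un0\ \forall t]>0$, and that it exhibits \emph{coexistence} if it has an invariant law giving no mass to $\{\un0,\un1\}$. It \emph{clusters} if $\P[X_t(i)\ne X_t(i+1)]\to0$ for every initial law and every $i$. Clustering excludes coexistence.

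\begin{theorem}[Strong interface tightness implies diffusive clustering]\label{T:rate}
Let $X$ be a type-symmetric cancellative system that exhibits strong interface tightness. If its interface model is a stirring process, then product measure with intensity $1/2$ is invariant for $X$. In every other case there is a $C<\infty$ such that, for every initial law,
\begin{equation}\label{rate}
\P[X_t(i)\ne X_t(i+1)]\le Ct^{-1/2}\qquad(t>0,\ i\in\Z).
\end{equation}
\end{theorem}

\begin{theorem}[Noninvadability is equivalent to noncoexistence]\label{T:dich}
Let $X$ be a type-symmetric cancellative system with a nearest-neighbour voter component, and let $Y$ be its interface model started in $\de_0$. Then exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $X$ survives and exhibits coexistence, and there is an $\eps>0$ such that $\liminf_{t\to\infty}|Y_t|/t\ge\eps$ a.s.
\item[\rm(b)] $X$ does not survive, $X$ clusters, and $\E|Y_t|/t\to0$.
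\end{itemize}
In particular, $X$ clusters whenever $\hat Y$ is positive recurrent or null recurrent.
\end{theorem}

Let us compare this with what is known. The main theorem of \cite{Swa13} gives clustering, without a rate, when the hypotheses of both theorems hold. It is remarked there that a general substitute for the voter component seems hard to formulate. Theorem~\ref{T:rate} gives a necessary and sufficient one. Its exponent cannot be improved (Proposition~\ref{P:lower} below).

That interface tightness should imply noncoexistence was suggested in \cite[Section~2.3]{SV10}. Sturm and Swart \cite[Q1, Q2]{SS08} asked whether coexistence is equivalent to survival, and whether positive recurrence of $\hat Y$ implies extinction of $Y$ from even states. They settled the first question for the rebellious voter model, which is self-dual. Theorem~\ref{T:dich} answers both questions for the whole class considered in \cite{Swa13}, including systems with a drift. Its hypothesis cannot simply be deleted: the voter model in which sites copy only at distance two does not survive, but has the alternating configuration as a trap. For monotone systems, results of the type of Theorem~\ref{T:dich} go back to Bezuidenhout and Grimmett \cite{BG90} and Bezuidenhout and Gray \cite{BG94}; see \cite{CS26} for recent work on additive systems.

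We do not know whether interface tightness implies strong interface tightness, nor whether Theorem~\ref{T:rate} holds under the former alone. We also do not determine for which $\alpha$ the examples fall under (a) or (b).

Section~\ref{S:meth} explains the methods and states further results, including continuity of the phase transition. Section~\ref{S:proofs} contains the proofs.

\section{Methods and further results}\label{S:meth}

\subsection{Dual and interface models}

We identify configurations with subsets of $\Z$, so that $\max x$, $\diam x$ and the translate $x+i$ make sense. We write $\|xy\|$ for $|x\cap y|$ modulo 2, and $A^\dagger$ for the transpose of $A$.

We use the following facts from \cite[Section~2.2]{Swa13}. The interface model $Y$ is cancellative. Its operators $\Psi(A)$ are determined by $\nabla A=\Psi(A)\nabla$, have rate $r(A)$, and preserve the parity of the number of particles. The system $X'$ with operators $\Psi(A)^\dagger$ and the same rates is type-symmetric, and $(X')'=X$.

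If $X$ has a nearest-neighbour voter component, then up to reflection $Y$ makes the \emph{jumps}
\[
\mathsf j_i(y):=y\oplus y(i)(\de_i\oplus\de_{i+1})
\]
at a positive rate. The transpose of $\mathsf j_i$ is a voter move, so $X'$ then has a nearest-neighbour voter component too.

A \emph{map} of $Y$ is one of the linear maps $1\oplus A$ that it applies at a positive rate. Its \emph{support} is the smallest interval containing all indices of nonzero entries of $A$. We fix $d$ such that all supports have at most $d$ sites. A \emph{word} is a finite composition of maps of $Y$.

We construct $Y$ by applying its maps at the times of independent Poisson processes. This gives a random linear flow $\Phi_{s,t}$, and we put $\Phi_t:=\Phi_{0,t}$. Information travels only along \emph{chains}, that is, time-ordered sequences of Poisson points in which consecutive supports meet. The expected number of chains of length $j$ in $(0,t]$ that start or end at a given site is at most $(Ct)^j/j!$. We refer to this as \emph{finite speed of propagation}.

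By time reversal, $\Phi_t^\dagger$ has the law of the flow of $X'$ at time $t$. Hence
\begin{equation}\label{dual}
\P[X_t(i)\ne X_t(i+1)]\le\P^{\de_0}[X'_t\ne\un0]
\qquad\text{and}\qquad
\E^{\de_0}|Y_t|=\E^{\de_0}|X'_t|.
\end{equation}
If $X_0$ has product law with intensity $1/2$, the first probability is exactly half the second.

\subsection{A harmonic function and rigid configurations}

Assume strong interface tightness. Let $\Oi$ be the set of all $w\de_i$ with $w$ a word and $i\in\Z$, and put $\mu(y):=\P[\hat Y_\infty=y-\min y]$. Then $\mu$ is a translation invariant measure that is positive on $\Oi$ and invariant for $Y$. We have $\chi:=\mu(\de_0)>0$ and $\mu\{y:0\in y\}=\E|\hat Y_\infty|<\infty$. As shown in \cite[Section~2.3]{Swa13}, duality implies that
\begin{equation}\label{h}
h(x):=\mu\{y:\|xy\|=1\}\qquad(|x|<\infty)
\end{equation}
is harmonic for $X'$, and $\chi|x|\le h(x)\le|x|\,\E|\hat Y_\infty|$.

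The nonnegative martingale $h(X'_t)$ has bounded jumps, so (\ref{rate}) follows if it cannot stop fluctuating while $X'_t\ne\un0$. For a word $w$ and \emph{any} $x\in\{0,1\}^\Z$, define
\[
\Delta_w(x):=\sum_{y}\mu(y)\big(\|(w^\dagger x)y\|-\|xy\|\big).
\]
Only those $y$ that meet the support of a map in $w$ contribute. They have finite total mass, so $\Delta_w$ is continuous in the product topology. For finite $x$ it equals $h(w^\dagger x)-h(x)$. Call $x$ \emph{rigid} if $\Delta_w(x)=0$ for all $w$. The set of rigid configurations is closed, and is preserved by translations and by the maps of $X'$.

\begin{proposition}[Rigidity]\label{P:rigid}
Assume strong interface tightness, and that some operator of $X'$ has a nonzero entry $(i,j)$ with $j<i$. If there is a rigid $x$ with $\max x=0$, then $Y$ is a stirring process.
\end{proposition}

The proof uses a counting argument from Friedman's work on road colouring \cite{Fri90}. The function $h$ also gives a matching lower bound. It applies in particular to the rebellious voter model, for which $X'=X$.

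\begin{proposition}[Lower bound]\label{P:lower}
If $X$ and $X'$ both exhibit strong interface tightness and $X_0$ has product law with intensity $1/2$, then $\inf_{t\ge1}t^{1/2}\,\P[X_t(0)\ne X_t(1)]>0$.
\end{proposition}

\subsection{A rank inequality and linear growth}

Theorem~\ref{T:dich} follows from (\ref{dual}) and the next result.

\begin{proposition}[Survival implies linear growth]\label{P:lin}
If $X$ is as in Theorem~\ref{T:dich} and survives, then there is an $\eps>0$ such that for every finite $y$, almost surely either $\Phi_ty=\un0$ eventually or $\liminf_{t\to\infty}|\Phi_ty|/t\ge\eps$.
\end{proposition}

The plan of planting seeds, steering them, and comparing with oriented percolation is that of \cite{BG90,BG94}. Their two main tools, monotonicity and positive correlations, are not available here.

To replace the first, we let a seed be a uniformly distributed element of a linear space, added to the configuration. Nothing that is independent of it can systematically cancel its descendants. Parities are randomized in a related way in \cite{BDD91,SS08}. The second tool is replaced by the following inequality, which recalls the one of van den Berg and Kesten \cite{BK85}. It will show that the position of the descendants of a seed cannot fluctuate much more than their width.

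\begin{lemma}[Rank inequality]\label{L:rank}
Let $V$ be a finite-dimensional space of finite configurations, let $I\subset\Z$ and $t\ge0$, and let $\mathsf R$ be the rank of the linear map $V\ni v\mapsto(\Phi_tv)|_I$. Then
\[
\P[\mathsf R=0]\,\P[\mathsf R>0]\le2^{d^2}\,\P[1\le\mathsf R\le d].
\]
\end{lemma}

The block construction is stable under small changes of the rates, which gives the following.

\begin{theorem}[Continuity]\label{T:cont}
Fix a family of type-symmetric local operators that is finite up to translations. On the set of rates with a nearest-neighbour voter component, the survival probabilities of $X$ and $X'$ are continuous. In particular, the rates for which coexistence holds form a relatively open set.
\end{theorem}

So the examples of the introduction neither survive nor coexist at any boundary point in $(0,1]$ of their coexistence regime, in agreement with the simulations in \cite{SV10}.

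\section{Proofs}\label{S:proofs}

\subsection{Diffusive clustering}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
Let $B$ be the operator in the hypothesis, and take $j$ minimal in row $i$. If $\max x=j$, then $i\in x\oplus Bx$. By translation invariance, the right-most one of any configuration can thus be \emph{advanced} by a map of $X'$ whose support contains it. The mirror argument for $B^\dagger$ shows that the left-most particle of any configuration can be advanced to the left by a map of $Y$ whose support contains it. Put $\eps_j:=\mu\{y:0\in y,\ \diam y\ge j\}$, and note that $\eps_j\to0$.

\medskip\noindent\emph{Step 1: there is a finite nonzero rigid configuration.}
Advance the right-most one of the given rigid $x$ repeatedly. This gives rigid configurations $x_n=x^-\oplus x_n^+$ with $\max x_n\to\infty$, where $x^-:=x\cap(-\infty,-d]$ and $x_n^+\subset(-d,\infty)$. By rigidity, the left-hand side of
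\[
\sum_y\mu(y)\big(\|x_ny\|-\|x^-y\|\big)\ge\chi|x_n^+|-\sum_{j=1}^{|x_n^+|}\eps_j
\]
does not depend on $n$. The inequality holds because single particles contribute $\chi|x_n^+|$, while negative terms come only from $y$ that meet both $x^-$ and $x_n^+$. So $|x_n^+|$ is bounded, and any limit point of $x_n-\max x_n$ is finite, nonzero and rigid.

\medskip\noindent\emph{Step 2: choice of $x$.}
Among the finite nonzero rigid $x$, choose one that minimizes $\max_w|w^\dagger x|$. This number is at most $h(x)/\chi$, and no $w^\dagger x$ is zero. The diameters of the $w^\dagger x$ are bounded. Otherwise a limit point of these configurations, seen from the right-most one, would lose at least one point to infinity and contradict minimality.

So $X'$ started in $x$ is a finite Markov chain modulo translations, and we may take $x$ in a recurrent class. If we keep advancing its right-most one, some shape repeats. We may therefore also assume that $u^\dagger x=x+g$ for some word $u$ and some $g>0$.

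\medskip\noindent\emph{Step 3: $\Oi$ is finite up to translations.}
The function
\[
o(x_1,x_2):=\mu\{y:\|x_1y\|=\|x_2y\|=1\}=\tfrac12\big(h(x_1)+h(x_2)-h(x_1\oplus x_2)\big)
\]
is harmonic for two copies of $X'$ driven by the same Poisson processes. On pairs reachable from translates of $x$ it is bounded, and it tends to zero with their distance because $\eps_j\to0$. We claim that $o(x,x+k)=0$ for all large $k$. Suppose instead that it is positive for arbitrarily large $k$ in one residue class modulo $g$.

Consider two \emph{independent} copies of $X'$ started in $(x,x+k)$, modulo common translations. This chain is recurrent: at the integer times when both copies have the shape of $x$, their relative position performs a symmetric random walk with integrable steps. Its communicating class is invariant under shifting the second copy by $g$, and consists of finitely many orbits of this shift. Call a state of the class \emph{far} if the second copy lies sufficiently far to the right of the first. By concatenating shifts of finitely many fixed paths, we can join any two far states by a path along which the distance exceeds $d$.

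At such distances the independent and the coupled dynamics agree. So harmonicity gives $o>0$ on all far states. The distance changes by bounded steps. Hence from any far state the chain a.s.\ hits a fixed finite set of far states before it leaves the far states. By optional stopping, $o$ is bounded away from zero on the far states. This contradiction proves the claim.

Now let $y\in\Oi$. We have $\|(x+i)y\|=1$ for $i=\min y-\max x$ and for $i=\max y-\min x$. So $o(x,x+k)>0$ for $k=\diam x+\diam y$, and $\diam y$ is bounded.

\medskip\noindent\emph{Step 4: fibres have mass at most one.}
For $y,y'\in\Oi$ write $y\sim y'$ if $\sup_w|\min wy-\min wy'|<\infty$. This equivalence relation is preserved by words and translations. It implies $|\min y-\min y'|<d$, since otherwise the left configuration could be advanced to $-\infty$ without touching the other. So the classes have bounded size, and translations act freely on them.

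A \emph{fibre} is the preimage in $\Oi$ of a class under a word. Each $y\in\Oi$ has $\|(x+i)y\|=1$ for some $i$, so $\mu(w^{-1}\{y\})\le h(w^\dagger(x+i))=h(x)$. Thus the masses of fibres are bounded. As $\mu$ takes finitely many values on $\Oi$, these masses attain a maximum $M$. We show that $M\le1$.

For large $n$, replace each map of $Y$ by the composition of all its translates by multiples of $n$. These periodic maps act on the finite set of classes modulo $n\Z$. Each $y\in\Oi$ meets the support of at most one of the translates, so the resulting Markov chain is a projection of $Y$. Hence $\mu$ induces an invariant measure for it, of total mass $n$. On any finite subset of $\Oi$, a periodic word agrees with an ordinary word. Therefore its fibres in the finite state space have mass at most $M$, and for large $n$ this value is attained. Call a fibre \emph{full} if it has mass $M$.

We now argue as in \cite{Fri90}. The preimages of a full fibre under the periodic maps have mass at most $M$. By invariance their rate-weighted average mass is $M$, so all of them are full. By irreducibility modulo translations, every state is the image of a full fibre under some periodic word. Take a periodic word $w$ with the largest possible number of full fibres $F_1,\dots,F_j$. Suppose that a state $s$ lies in none of them, and choose $v$ such that $v^{-1}\{s\}$ is full. Then $w\circ v$ has the $j+1$ full fibres $v^{-1}F_1,\dots,v^{-1}F_j,v^{-1}\{s\}$, which is impossible. So $n=jM$. Thus $n/M$ is an integer for all large $n$. Hence $1/M$ is an integer, and $M\le1$.

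\medskip\noindent\emph{Step 5: conclusion.}
Let $\Oi_n:=\{y\in\Oi:1\le\min y\le n\}$. This set has mass $n$, and its linear span $U_n$ has dimension $n+O(1)$. Let $w$ be a word such that every word is injective on $wU_n$.

The intersections of $w\Oi_n$ with the different classes then span independent subspaces. Otherwise some minimal linearly dependent subset of $w\Oi_n$ would meet two classes. Its image under any word is again minimally dependent, so its members are connected by overlaps. By Step~3 they stay at a bounded distance from each other, and so lie in one class after all.

By Step~4, $w\Oi_n$ meets at least $n$ classes, so $\dim wU_n\ge n$. Every word can be extended to one with the above injectivity property, so this bound holds for all words.

If a map of $Y$ were not injective, it would annihilate a nonzero configuration contained in its support. Then $\lfloor n/d\rfloor$ disjoint translates of it would lower the dimension of $U_n$ by at least $\lfloor n/d\rfloor$, a contradiction for large $n$. So all maps are injective, and we may take for $w$ the identity. The classes in $\Oi_n$ then span independent subspaces of a space of dimension $n+O(1)$. It follows that up to translations there is only one class, and that it has only one element. So $\Oi=\{\de_i:i\in\Z\}$, and every map permutes the sites.
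\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
If $Y$ is a stirring process, then the maps of $X$ are injective on finite configurations, because $\nabla$ is. So each acts bijectively on the configurations in its support, and preserves product measure with intensity $1/2$.

Otherwise $Y$ has a nonzero operator. By parity preservation it has an off-diagonal entry. After a reflection if necessary, Proposition~\ref{P:rigid} shows that the compact set $\{x:\max x=0\}$ contains no rigid configuration. By compactness there are a finite list of words and a $c>0$ such that each $x$ in this set has $|\Delta_w(x)|>c$ for some $w$ in the list.

Let $M_t:=h(X'_t)$, with $X'_0=\de_0$. From any finite nonzero state, with probability bounded below, the only maps applied in the next unit of time within a large fixed distance of the right-most one are those that make up the appropriate translate of $w^\dagger$. The increment of $h$ under a single map is uniformly continuous in the configuration, so distant updates hardly affect it. On this event, therefore, $M$ makes a jump whose size is bounded below. Hence its quadratic variation satisfies $\P[X'_t\ne\un0,\ [M]_t\le c't]\le e^{-c't}$ for some $c'>0$ and all large $t$.

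Let $\sigma$ be the first time that $M\ge\sqrt t$. Then $\P[\sigma\le t]\le M_0/\sqrt t$. Since the jumps of $M$ are bounded, $\E[M]_{\sigma\wedge t}\le\E M^2_{\sigma\wedge t}\le(\sqrt t+C)M_0$. So for large $t$,
\[
\P[X'_t\ne\un0]\le\frac{M_0}{\sqrt t}+\frac{(\sqrt t+C)M_0}{c't}+e^{-c't},
\]
and (\ref{dual}) gives (\ref{rate}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $Y'$ be the interface model of $X'$. By stationarity, $\E^{\de_0}|Y'_t|\le\E|\hat Y'_\infty|/\P[\hat Y'_\infty=\de_0]$. Start $X'$ in an interval of $n$ ones. By linearity, $\E|\nabla X'_t|$ is bounded uniformly in $n$ and $t$. A map of $X'$ has no effect if the configuration is constant on its support, so ${\rm Var}\,h(X'_t)\le Ct$. Thus $\P[X'_t=\un0]\le Ct/(\chi n)^2\le\frac12$ for some $n$ of order $\sqrt t$. By linearity again, $n\,\P^{\de_0}[X'_t\ne\un0]\ge\frac12$. Now use the remark after (\ref{dual}).
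\end{proof}

\subsection{The rank inequality}

\begin{proof}[Proof of Lemma~\ref{L:rank}]
Let $\mathsf K\subset V$ be the kernel of the map in question. The restriction $\phi_s:=\Phi_s|_V$ is a nonexplosive Markov chain on a countable set. For each subspace $U\subset V$, consider the bounded martingale
\[
M_s(U):=\P[\mathsf K=U\mid\phi_u,\ u\le s]=g_U(t-s,\phi_s),
\]
where $g_U(u,\phi)$ is the probability that $v\mapsto(\Phi_u\phi v)|_I$ has kernel $U$. Its paths are piecewise Lipschitz, so ${\rm Var}(1_{\{\mathsf K=U\}})=\E\sum_{s\le t}(\Delta M_s(U))^2$.

Consider a jump from $\phi$ to $(1\oplus A)\phi$. These two maps agree on $H:=\ker(A\phi)$, which has codimension at most $d$ in $V$. So the conditional probability of $\{\mathsf K\supset H\}$ does not jump. In other words,
\[
\Delta M_s(V)=-\sum_{H\subset U\subsetneq V}\Delta M_s(U).
\]
The sum has at most $2^{d^2}$ terms. By the Cauchy-Schwarz inequality,
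\[
{\rm Var}(1_{\{\mathsf K=V\}})\le2^{d^2}\sum_{1\le{\rm codim}\,U\le d}{\rm Var}(1_{\{\mathsf K=U\}})\le2^{d^2}\,\P[1\le\mathsf R\le d].\qedhere
\]
\end{proof}

\subsection{Seeds}\label{S:seeds}

In Sections~\ref{S:seeds}--\ref{S:block} we assume that $X$ survives and that the jumps $\mathsf j_i$ are maps of $Y$. Thus
\[
\theta:=\P[\Phi_t(\de_0\oplus\de_1)\ne\un0\ \forall t]>0.
\]
All configurations are finite. A set is \emph{$L$-separated} if its points are at mutual distance at least $L$. A \emph{$p$-thinning} retains each point independently with probability $p$.

For a finite-dimensional space $U$ of configurations, $\supp U$ is the union of its elements. A set of sites is \emph{free} for $U$ if the corresponding coordinates are linearly independent functionals on $U$. On a free set, a uniform element of any coset of $U$ has i.i.d.\ fair bits. Moreover,
\begin{equation}\label{pair}
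\text{if $\dim U\ge2$, there is a free pair at distance at least $\tfrac12\diam\supp U$.}
\end{equation}
Indeed, either the two extreme sites of $\supp U$ form a free pair, or they define the same functional. In the latter case some third site is free together with each of them.

\begin{lemma}[Planting seeds]\label{L:plant}
For each $n\ge1$ there are $L\ge d$, $p>0$, and an interval of $n+1$ sites with the following property. Let $V^n$ be the space of even configurations in this interval. If $Z\subset y$ is $L$-separated, then
\[
\Phi_1y=y'\oplus\bigoplus_{z\in Z'}(\zeta_z+z),
\]
where $Z'$ is a $p$-thinning of $Z$ and, given $(y',Z')$, the $\zeta_z$ are independent and uniform on $V^n$.
\end{lemma}

\begin{proof}
Some map turns a single particle into at least three. Otherwise $\Phi_t\de_0$ and $\Phi_t\de_1$ would be single particles, whose difference moves as a symmetric finite range random walk outside $(-d,d)$. At each return to $(-d,d)$, jumps would merge them with probability bounded below, giving $\theta=0$.

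By repeatedly moving the right-most particle far to the right and letting it branch, we can turn $\de_0$ into an odd number of at least $n+2$ particles. Choose $a$ such that all of them lie to the left of $a-1$. For any even $v\subset[a,a+n]$, jumps can now fill the sites of $\de_{a-1}\oplus v$ from right to left, and annihilate the remaining particles in pairs. This gives words $w'_v$ with $w'_v\de_0=\de_{a-1}\oplus v$, whose maps are all supported in some interval $[-L',L']$.

Now let $0\in y$. Apply $\mathsf j_1,\dots,\mathsf j_{2L'}$ and then $\mathsf j_0,\dots,\mathsf j_{L'-1}$, in this order. This leaves exactly one particle in $[0,2L']$, at $L'$. Then apply the translate of $w'_v$ by $L'$. After relabelling, we have words $w_v$ $(v\in V^n)$ supported in $I:=[0,2L'+1]$ such that $w_vy=w_{\un0}y\oplus v$ whenever $0\in y$.

Let $E_v$ be the event that the Poisson points in $(0,1]$ whose supports meet $I$ spell exactly $w_v$. These events are disjoint and have positive probability. Shrink them, by restricting the time of the first point, until each has probability $\min_v\P[E_v]$. Let $p$ be the probability of their union. On this union the label $v$ is uniform and independent of the remaining Poisson points, whose maps commute with those in $w_v$. Translates of this construction by sites at distance at least $L:=|I|+d$ use disjoint sets of Poisson points.
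\end{proof}

\begin{lemma}[Large seeds have large rank]\label{L:big}
The variables $\rho_n:=\lim_{t\to\infty}\dim\Phi_tV^n$ tend to infinity in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Ki$ be the random space of configurations that are eventually mapped to $\un0$, and let $Q$ be the space of all even configurations modulo $\Ki$. By ergodicity, $q:=\dim Q$ is a.s.\ constant. Since $\rho_n$ is the dimension of the image of $V^n$ in $Q$, centring the intervals shows that $\rho_n\to q$ in probability.

Suppose that $q<\infty$, and choose $n$ with $\P[\rho_n=q]\ge\frac12$. From any even $y\ne\un0$ a seed is planted at time one with probability $p$. With probability at least $\frac12$, its space maps onto the quotient defined by the Poisson points after time one. The configuration is then uniform in this quotient, and so dies out with probability $2^{-q}$. Thus the extinction probability is bounded below over all even $y$. By L\'evy's zero-one law extinction is certain, which contradicts $\theta>0$.
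\end{proof}

The next lemma is a form of extinction versus unbounded growth; compare \cite{Han99,SS08}.

\begin{lemma}[Growth]\label{L:grow}
For all $y$ and $N$, we have $\P[0<|\Phi_ty|\le N]\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $n$, and at each integer time apply Lemma~\ref{L:plant} to the left-most particle. The probability that $\Phi_ty\ne\un0$ while no seed has been planted by time $t$ is at most $(1-p)^{\lfloor t\rfloor}$. If one has been planted, condition on everything except the value of the first seed. Then $\Phi_ty$ is uniform on a coset of a space whose dimension is stochastically at least $\rho_n$. So the upper limit of our probability is at most the probability that $\rho_n$ fair bits contain at most $N$ ones. Now let $n\to\infty$.
\end{proof}

Given $N$ and $D$, call a site $z$ \emph{crowded} in $y$ if $|y\cap[z-D,z+D]|\ge N$, and let $\Ci(y)$ be the set of crowded sites. It is essential that the constant $c$ below does not depend on $N$.

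\begin{lemma}[Multiplication]\label{L:mult}
There is a $c\in(0,1)$ such that for each $N$ there is an $S\ge1$ with the following property for all large $D$. If $Z\subset y$ is $D$-separated, then $Z\cap\Ci(\Phi_Sy)$ stochastically dominates a $c$-thinning of $Z$.
\end{lemma}

\begin{proof}
Let $p_1$ be the value of $p$ for $n=1$, and let $e$ be the nonzero element of $V^1$. By Lemma~\ref{L:grow} there are $S$ and $D_0$ such that $\Phi_{1,S}e$ has at least $2N$ particles in $[-D_0,D_0]$ with probability at least $\theta/2$. In that case, for any $y'$, one of $\Phi_{1,S}y'$ and $\Phi_{1,S}(y'\oplus e)$ has at least $N$ particles there. So if $0\in y$, then $\Phi_Sy$ has at least $N$ particles in $[-D_0,D_0]$ with probability at least $p_1\theta/4$.

Intersect this event with the event that no chain in $(0,S]$ leads from outside $[-D/3,D/3]$ into $[-D_0,D_0]$. For large $D$ the intersection has probability at least $p_1\theta/8$. It depends only on $y\cap[-D/3,D/3]$ and on the Poisson points whose supports meet this interval. The corresponding events for $z\in Z$ are therefore independent, and we may take $c:=p_1\theta/10$.
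\end{proof}

\subsection{Choice of scale}

Put $\beta:=c\theta/32$. Given $0<\eta\le\beta$, make the following choices in order.
\begin{itemize}
\item Choose $k>d$ with $(1-c/2)^k\le\eta$, and then $n$ with $\P[\rho_n<k]\le\eta$. Put $V:=V^n$, and let $L,p$ be as in Lemma~\ref{L:plant}.
\item Choose $N'$ with $(1-p)^{N'}<\eta$, and put $N:=LN'$. Any $N$ sites then contain $N'$ that are $L$-separated.
\item Choose $S$ and $D\ge L$ as in Lemma~\ref{L:mult}.
\end{itemize}
From now on, constants $C,C_1,C_2$ depend only on the rates, and \emph{not on $\eta$}. How large `large $T$' is may depend on $\eta$.

Lemmas~\ref{L:mult} and \ref{L:plant} give a restart property. If $z\in y$, then on an event of probability at least $c/2$,
\begin{equation}\label{restart}
\Phi_{S+1}y=y'\oplus(\zeta+u)\quad\text{with }|u-z|\le D,
\end{equation}
where $\zeta$ is uniform on $V$ given this event, $y'$ and $u$.

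Let $V_t:=\Phi_tV$ and $z_t:=\max\supp V_t$, with $\max\emptyset:=-\infty$. Note that $\P[\dim V_t<k]\le\eta$ for all $t$. The law of $V_t$ is continuous in $t$, so there is a left-continuous, integer-valued step function $m$ such that
\[
\P[z_t\le m(t)]\ge\tfrac13\quad\text{and}\quad\P[z_t\ge m(t)]\ge\tfrac13.
\]
Define the \emph{width} and the \emph{radius} by
\[
W_t:=1_{\{\dim V_t\ge k\}}\diam\supp V_t,\qquad\varrho_t:=\max\{|z-m(t)|:z\in\supp V_t\},
\]
with $\varrho_t:=0$ if $V_t=\{\un0\}$. Let $\ell(T)$ be the least integer $\ell\ge0$ such that $\P[\varrho_t>\ell]\le\beta$ for all $t\le T$. This function is finite and nondecreasing. By Lemma~\ref{L:grow} it tends to infinity, and by finite speed of propagation $\limsup_{T\to\infty}\ell(T)/T<\infty$.

\begin{lemma}[Width controls radius]\label{L:width}
For all $t\ge0$ and $\la\ge1$,
\[
\E[\varrho_t\wedge\la]\le C\big(\E[W_t\wedge\la]+\eta\la\big).
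\]
\end{lemma}

\begin{proof}
We may assume that $\la$ is an integer. Apply Lemma~\ref{L:rank} with $I=[i,\infty)$. If $1\le\mathsf R\le d$ and $\dim V_t\ge k>d$, then $\supp V_t$ meets both $I$ and its complement. Hence
\[
\P[z_t<i]\,\P[z_t\ge i]\le2^{d^2}\big(\P[z_t-W_t<i\le z_t]+\eta\big).
\]
Summing over $m(t)-\la<i\le m(t)+\la$ gives
\[
\tfrac13\E\big[|z_t-m(t)|\wedge\la\big]\le2^{d^2}\big(\E[W_t\wedge2\la]+2\eta\la\big).
\]
Finally, $\varrho_t\le|z_t-m(t)|+W_t$ when $\dim V_t\ge k$.
\end{proof}

\begin{lemma}[Confinement]\label{L:tube}
For large $T$ and all $\la\ge\ell(T)$, with $\gamma(s):=m(T)-m(T-s)$,
\[
\P\big[\supp V_s\not\subset[\gamma(s)-4\la,\gamma(s)+4\la]\text{ for some }s\le T\big]\le\frac8c\big(\P[\varrho_T>\la]+\eta\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time that the inclusion fails. On $\{\sigma\le T\}$ choose $y\in V_\sigma$ and $z\in y$ with $|z-\gamma(\sigma)|>4\la$. By the strong Markov property and (\ref{restart}), with probability at least $c/2$ the image of $y$ at time $\sigma+S+1$ contains a seed $\zeta+u$ with $|u-z|\le D\le\la$. After a further time $T-\sigma$, with probability at least $1-\beta-\eta\ge\frac12$, the image of $V+u$ is nonzero and supported within $\la$ of $u+m(T-\sigma)$. A given site of this support is occupied in the image of $y$ with probability $\frac12$.

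Since $\gamma(\sigma)+m(T-\sigma)=m(T)$, it follows that $\supp V_{T+S+1}$ contains a site farther than $2\la$ from $m(T)$ with probability at least $(c/8)\P[\sigma\le T]$. By finite speed of propagation, this event has probability at most $\P[\varrho_T>\la]+\eta$ once $\ell(T)$ is large.
\end{proof}

\begin{lemma}[Tail of the width]\label{L:tail}
For large $T$ and all integers $j\ge1$,
\[
\P[W_T>16\,\ell(2jT)]\le C/j.
\]
\end{lemma}

\begin{proof}
Put $\la:=\ell(2jT)$ and $\pi:=\P[W_T>16\la]$, and let $e\in V$ consist of two adjacent particles. We apply Lemma~\ref{L:tube} at time $2jT$, where its bound is at most $16\beta/c=\theta/2$. So with probability at least $\theta/2$, the configuration $\Phi_se$ is nonzero and has diameter at most $8\la$ for all $s\le2jT$.

On the other hand, by (\ref{restart}) and (\ref{pair}), the image of any nonzero configuration after time $S+1+T\le2T$ has diameter larger than $8\la$ with probability at least $c\pi/8$. Hence $\theta/2\le(1-c\pi/8)^j$.
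\end{proof}

We now find a scale at which truncating the radius costs little compared with its mean.

\begin{lemma}[A good scale]\label{L:scale}
For each $K\ge1$ one can choose $\eta$ such that there are arbitrarily large $T$, and $\la\ge\ell(T)$, for which $H:=\E[\varrho_T\wedge\la]$ satisfies
\[
H\ge\beta\,\ell(T)\qquad\text{and}\qquad\P[\varrho_T>\la]+\eta\le\frac H{K\la}.
\]
\end{lemma}

\begin{proof}
Given a large $T_0$, choose $T_1\ge T_0$ with $\ell(T_1)/T_1\ge\frac12\sup_{t\ge T_0}\ell(t)/t$, and put $\ell:=\ell(T_1)$. By the minimality in the definition of $\ell(T_1)$, there is a $T\le T_1$ with $\P[\varrho_T\ge\ell]>\beta$. Then $\ell(T)=\ell$, so $T\to\infty$ as $T_0\to\infty$. Also $\ell(2jT)\le\ell(2jT_1)\le4j\ell$. Thus Lemma~\ref{L:tail} gives $\P[W_T>64j\ell]\le C/j$.

Write $H(u):=\E[\varrho_T\wedge u]$. By Lemma~\ref{L:width},
\begin{equation}\label{log}
H(\ell)\ge\beta\ell\qquad\text{and}\qquad H(B\ell)\le C\ell(\log B+\eta B)\quad(B\ge2).
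\end{equation}
Since $C$ does not depend on $\eta$, we can fix $B$ with $\beta B^{1/(2K)}>C(\log B+1)$ and then take $\eta:=\beta/(2KB)$.

We have $H'(u)=\P[\varrho_T>u]$ for a.e.\ $u$. If $u\,\P[\varrho_T>u]>H(u)/(2K)$ throughout $[\ell,B\ell]$, integration would give $H(B\ell)\ge\beta\ell B^{1/(2K)}$, contradicting (\ref{log}). So some $\la\in[\ell,B\ell]$ has $\la\,\P[\varrho_T>\la]\le H(\la)/(2K)$. Moreover $\eta\la\le\beta\ell/(2K)\le H(\la)/(2K)$.
\end{proof}

\subsection{The block construction}\label{S:block}

Let $K$ be large, and take $\eta,T,\la,H$ from Lemma~\ref{L:scale}, with $T$ large. Let $G$ be the event that
\begin{itemize}
\item $\supp V_s\subset[\gamma(s)-4\la,\gamma(s)+4\la]$ for all $s\le T$, and $\varrho_T\le\la$;
\item $\dim V_T\ge k$, and each nonzero element of $V_T$ has more than $k(2D+1)$ particles.
\end{itemize}
By Lemmas~\ref{L:grow}, \ref{L:tube} and \ref{L:scale}, $\P[G^{\rm c}]\le CH/(K\la)$. A map whose support misses $\supp V_{s-}$ has no effect on $V_s$. So $G$, and the value of $V_T$ on $G$, are determined by the Poisson points whose supports meet the tube in the first condition.

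On $G$ we choose, as a function of $V_T$, a $D$-separated set $I$ of $k$ sites that is free for $V_T$ and has $\diam I\ge W_T/2$. To do so, start with the pair in (\ref{pair}). As long as fewer than $k$ sites have been chosen, some nonzero element of $V_T$ vanishes on them. It has a particle farther than $D$ from all of them, and we add that site.

Define a random set $J$ as follows. If $G$ occurs and an independent coin with success probability $1-\eta$ succeeds, let $J$ be a $(c/2)$-thinning of $I$. Otherwise let $J:=\emptyset$. Put $Z^+:=\max J$, $Z^-:=\min J$, and
\[
q:=\P[J=\emptyset],\qquad a:=\tfrac12\E[Z^++Z^-\mid J\ne\emptyset],\qquad b:=\tfrac12\E[Z^+-Z^-;\,J\ne\emptyset].
\]
Then $\E[Z^\pm-a;\,J\ne\emptyset]=\pm b$ and $b\le\la$. We claim that if $K$ and then $T$ are large enough,
\begin{equation}\label{mom}
b>2D,\qquad q<\frac{C_1b}{K\la},\qquad\E[(Z^\pm-a)^2;\,J\ne\emptyset]<C_1\la b.
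\end{equation}
By Lemmas~\ref{L:width} and \ref{L:scale}, $\E[W_T;G]\ge\E[W_T\wedge\la]-\la\P[G^{\rm c}]\ge H/C$ for large $K$. Both extreme points of $I$ belong to $J$ with probability $(1-\eta)c^2/4$, so $b\ge H/C$. The first bound follows because $H\ge\beta\ell(T)$. The second follows from $q\le\P[G^{\rm c}]+2\eta$. For the third, $|Z^\pm-m(T)|\le\varrho_T\wedge\la$ on $\{J\ne\emptyset\}$. So $|a-m(T)|\le2H$, and the second moment is at most $2\la H+8H^2\le10\la H$.

Put $\tau:=1+T+S$. Below, the minimum of a function over the empty set is one.

\begin{lemma}[One step]\label{L:step}
Let $y$ have crowded sites $i_1,\dots,i_l$ that are $12\la$-separated, and let $f_1,\dots,f_l:\Z\to[0,1]$. Then
\[
\E\Big[\prod_j\min_{\Ci(\Phi_\tau y)}f_j\Big]\le\prod_j\max_{|u-i_j|\le D}\E\Big[\min_{u+J}f_j\Big].
\]
\end{lemma}

\begin{proof}
Within distance $D$ of each $i_j$ choose $N'$ particles that are $L$-separated, and apply Lemma~\ref{L:plant} to all of them. Independently for each $j$, with probability at least $1-\eta$ a seed $\zeta_j+u_j$ is planted with $|u_j-i_j|\le D$. Keep one seed for each successful $j$, absorb the others into $y'$, and condition on $y'$ and the $u_j$.

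The tubes translated by the $u_j$ are more than $d$ apart. So the corresponding copies $(G_j,I_j)$ of $(G,I)$, defined from the Poisson points in $(1,1+T]$, are independent. Condition on these Poisson points, and on the $\zeta_j$ for which $G_j$ fails. The remaining seeds have independent uniform images in spaces with disjoint supports. Hence $\Phi_{1+T}y$ has i.i.d.\ fair bits on the union of their sets $u_j+I_j$. This union is $D$-separated, so by Lemma~\ref{L:mult}, $\Ci(\Phi_\tau y)$ dominates a $(c/2)$-thinning of it. Taking expectations gives the claim.
\end{proof}

\begin{proposition}[Percolation of crowds]\label{P:block}
For each $\eps>0$, the parameters above and a time $T^*$ can be chosen such that, whenever $\Ci(y)\ne\emptyset$,
\begin{equation}\label{perc}
\P\big[|\Phi_{\nu T^*}y|>\nu/4\text{ for all }\nu\in\N\big]\ge1-\eps.
\end{equation}
With the same $N$ and $D$, and a suitable $T^*$, this remains true for all sufficiently close rates on any fixed family as in Theorem~\ref{T:cont}.
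\end{proposition}

\begin{proof}
We may assume that $0\in\Ci(y)$ and $K\ge36$. Put
\[
\La:=\sqrt K\la,\qquad M:=\lceil6\La/b\rceil,\qquad T^*:=M\tau.
\]
A vertex $(i,j)\in\N^2$ has \emph{level} $\nu=i+j$, \emph{centre} $\nu Ma+2\La(i-j)$, and \emph{successors} $(i+1,j)$ and $(i,j+1)$. Call it \emph{occupied} if $\Phi_{\nu T^*}y$ has a crowded site at distance less than $\La$ from its centre. Call it \emph{bad} if it is occupied and one of its successors is not.

\medskip\noindent\emph{Steering.}
Condition on the past up to time $\nu T^*$. Take an occupied vertex of level $\nu$ with centre $x$, a crowded site $p_0$ with $|p_0-x|<\La$, and a successor with centre $p_M=x+Ma\pm2\La$. Interpolate linearly to get $p_0,\dots,p_M$. Then $p_{s+1}-p_s=a+b'$ with $|b'|\le b/2$. Put $C_2:=2C_1+2$ and $\kappa:=q+C_2\la b/\La^2$, and define
\[
f_s(z):=1\wedge\big((z-p_s)^2/\La^2+(M-s)\kappa\big)\qquad(0\le s\le M).
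\]
We claim that
\begin{equation}\label{super}
\E\big[\min_{u+J}f_{s+1}\big]\le f_s(z)\qquad(|u-z|\le D).
\end{equation}
Let $\xi:=z-p_s$, and put $Z:=Z^-$ if $\xi\ge0$ and $Z:=Z^+$ otherwise. Then $u+Z-p_{s+1}=\xi+\xi'$, where $\xi':=(Z-a)+(u-z-b')$. Since $|u-z-b'|\le b$, we have $\xi\,\E[\xi';J\ne\emptyset]\le0$. By (\ref{mom}), $\E[\xi'^2;J\ne\emptyset]\le C_2\la b$. Expanding the square gives (\ref{super}).

Now do this simultaneously for $l$ occupied vertices of level $\nu$ whose centres are $8\La$-separated, with one chosen successor each. This gives functions $f_s^1,\dots,f_s^l$. Since $f_s(z)<1$ implies $|z-x-sa|<3\La$, the sets $\{f_s^j<1\}$ are at least $2\La\ge12\la$ apart. Apply Lemma~\ref{L:step} to minimizing crowded sites, omitting factors that equal one. Together with (\ref{super}), this shows that
\[
\prod_{j=1}^l\min_{\Ci(\Phi_{\nu T^*+s\tau}y)}f_s^j\qquad(s=0,\dots,M)
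\]
is a supermartingale. It starts at a value at most $(M\kappa)^l$, and it ends at one if none of the chosen successors is occupied. By (\ref{mom}), $M\kappa\le C/\sqrt K$.

Any set of vertices in one level has a subset of at least half its size whose centres are $8\La$-separated. Summing over the choices of successors, and conditioning level by level, we get for large $K$ and every finite $\Gamma\subset\N^2$,
\begin{equation}\label{bad}
\P[\text{all vertices in $\Gamma$ are bad}]\le\omega^{|\Gamma|},\qquad\omega:=(2C/\sqrt K)^{1/2}.
\end{equation}

\noindent\emph{Contours.}
We use the usual contour argument \cite{Dur84}. Let $\mathcal W$ be the set of vertices that can be reached from the origin by an oriented path with no bad vertex, except possibly the last. All of them are occupied. Suppose that $\mathcal W$ has at most $\nu/4$ vertices in level $\nu$.

Draw a unit square for each vertex of $\mathcal W$ of level at most $\nu$. The outer boundary of their union is a circuit through a fixed corner, of length $l$ say. Half of its edges are top or right edges of these squares. They belong to at least $l/4$ squares, each of which is bad or has level $\nu$. If level $\nu$ is reached, then $l\ge2\nu$, so in all cases at most $l/8$ squares have level $\nu$. Hence at least $l/8$ of the at most $l$ squares along the circuit are bad.

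By (\ref{bad}), the probability that this happens for some $\nu$ is at most $\sum_{l\ge4}3^l2^l\omega^{l/8}$, which is less than $\eps$ for large $K$. An occupied vertex has a particle within $\La+D<2\La$ of its centre, so different occupied vertices in a level give different particles. This proves (\ref{perc}).

\medskip\noindent\emph{Stability.}
The argument used only (\ref{mom}) and Lemma~\ref{L:step}. Take $d$ large enough for the whole family, and keep all parameters and the definition of $G$ fixed while varying the rates. The law of the Poisson points in a bounded region is continuous in total variation. So $p$, the probabilities of the finitely many local events in Lemma~\ref{L:mult}, and the law of $J$ vary continuously. The inequalities required of them are strict, and hence persist.
\end{proof}

\subsection{Noncoexistence}

\begin{proof}[Proof of Proposition~\ref{P:lin}]
Write $Y_t:=\Phi_ty$, and take $T^*$ such that (\ref{perc}) holds with right-hand side $\frac12$. By linearity and finite speed of propagation, $\E|\Phi_sy'|\le e^{Cs}|y'|$ for all $y'$. So there is an $\eps>0$ with the following property. If $|Y_t|\le\eps t$ at a stopping time $t$, and $\nu T^*$ is the next multiple of $T^*$, then $|Y_{\nu T^*}|\le\nu/4$ with conditional probability at least $\frac12$.

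By L\'evy's zero-one law, the event in (\ref{perc}) is therefore a.s.\ contained in $E:=\{\liminf_t|Y_t|/t\ge\eps\}$. The event $E$ is invariant under time shifts, so Lemma~\ref{L:mult} gives $\P^y[E]\ge c/2$ for all finite $y\ne\un0$. By L\'evy's law again, $E$ holds a.s.\ on the event that $Y$ never dies out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}]
Started in $\de_0$, the process $Y$ cannot die out. So if $X$ survives, Proposition~\ref{P:lin} gives the linear growth in (a). By Fatou's lemma, this implies $\limsup_t\E|Y_t|/t>0$. By (\ref{dual}) and finite speed of propagation,
\[
\E|Y_t|=\E^{\de_0}|X'_t|\le Ct\,\P^{\de_0}[X'_t\ne\un0]+o(1)\qquad(t\to\infty).
\]
So $\limsup_t\E|Y_t|/t>0$ implies that $X'$ survives. Since $X'$ satisfies the same hypotheses and $(X')'=X$, survival of $X'$ in turn implies survival of $X$. All these statements are therefore equivalent.

If they fail, then $X$ clusters by (\ref{dual}), and (b) holds. If they hold, we argue as in \cite[Lemma~1]{SS08}. Start $X$ in product law with intensity $1/2$. Then $\P[X_t(0)\ne X_t(1)]$ stays bounded away from zero. So any limit point of the time averages is an invariant law that is not concentrated on the traps $\un0$ and $\un1$. Conditioning it on their complement proves coexistence.
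\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
By symmetry it suffices to treat the survival probability $\theta(r)$ of $X$. Let $Y$ start in $\de_0\oplus\de_1$. By finite speed of propagation, the probability of any event concerning $Y$ up to a fixed time is continuous in the rates $r$. So $\theta$ is a decreasing limit of continuous functions, and hence upper semicontinuous.

Now let $\theta(r)>0$ and $\eps>0$, and take the parameters from Proposition~\ref{P:block}. By Lemma~\ref{L:mult}, a.s.\ on survival some $Y_{jS}$ has a crowded site. So there is a $j_0$ such that this happens for some $j\le j_0$ with probability greater than $\theta(r)-\eps$. The same is then true for all $\tilde r$ close to $r$. Proposition~\ref{P:block} gives $\theta(\tilde r)\ge(\theta(r)-\eps)(1-\eps)$ for such $\tilde r$, which proves lower semicontinuity. The last assertion follows from Theorem~\ref{T:dich}.
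\end{proof}

\begin{thebibliography}{BDD91}

\bibitem[BDD91]{BDD91}
M.~Bramson, W.-D.~Ding, and R.~Durrett. Annihilating branching processes. \emph{Stochastic Process.\ Appl.}~37, 1--17, 1991.

\bibitem[BG90]{BG90}
C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann.\ Probab.}~18, 1462--1482, 1990.

\bibitem[BG94]{BG94}
C.~Bezuidenhout and L.~Gray. Critical attractive spin systems. \emph{Ann.\ Probab.}~22, 1160--1194, 1994.

\bibitem[BK85]{BK85}
J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J.\ Appl.\ Probab.}~22, 556--569, 1985.

\bibitem[CD95]{CD95}
J.T.~Cox and R.~Durrett. Hybrid zones and voter model interfaces. \emph{Bernoulli}~1, 343--370, 1995.

\bibitem[CS26]{CS26}
C.~Campailla and J.M.~Swart. Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. Preprint, arXiv:2611.11441, 2026.

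\bibitem[Dur84]{Dur84}
R.~Durrett. Oriented percolation in two dimensions. \emph{Ann.\ Probab.}~12, 999--1040, 1984.

\bibitem[Dur02]{Dur02}
R.~Durrett. Mutual invadability implies coexistence in spatial models. \emph{Mem.\ Amer.\ Math.\ Soc.}~740, 2002.

\bibitem[Fri90]{Fri90}
J.~Friedman. On the road coloring problem. \emph{Proc.\ Amer.\ Math.\ Soc.}~110, 1133--1135, 1990.

\bibitem[Gri79]{Gri79}
D.~Griffeath. \emph{Additive and Cancellative Interacting Particle Systems.} Lecture Notes in Math.~724, Springer, 1979.

\bibitem[Han99]{Han99}
S.J.~Handjani. The complete convergence theorem for coexistent threshold voter models. \emph{Ann.\ Probab.}~27, 226--245, 1999.

\bibitem[NP99]{NP99}
C.~Neuhauser and S.W.~Pacala. An explicitly spatial version of the Lotka-Volterra model with interspecific competition. \emph{Ann.\ Appl.\ Probab.}~9, 1226--1259, 1999.

\bibitem[SS08]{SS08}
A.~Sturm and J.M.~Swart. Voter models with heterozygosity selection. \emph{Ann.\ Appl.\ Probab.}~18, 59--99, 2008.

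\bibitem[SV10]{SV10}
J.M.~Swart and K.~Vrbensk\'y. Numerical analysis of the rebellious voter model. \emph{J.\ Stat.\ Phys.}~140, 873--899, 2010.

\bibitem[Swa13]{Swa13}
J.M.~Swart. Noninvadability implies noncoexistence for a class of cancellative systems. \emph{Electron.\ Commun.\ Probab.}~18, no.~38, 1--12, 2013.

\end{thebibliography}
\end{document}
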